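\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\def\M{\mathbb M}\def\G{\mathbb G}\def\F{\mathbb F}\def\R{\mathbb R}
\def\BB{\mathcal B}\def\II{\mathcal I}\def\Om{\Omega}
\def\spn#1{\langle #1\rangle}

\title{Reflection monoids, Renner monoids and restriction to weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Everitt and Fountain maps a reflection monoid onto the Renner
monoid of a reductive monoid with zero, the map being an isomorphism exactly
when a certain cone is simplicial. We give a short proof, in which the map is
restriction to the weights of a representation and simpliciality is read off
from a dual basis.
\end{abstract}

\section*{Introduction}

A rook matrix can be read in two ways. It is a matrix that either kills a
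coordinate axis or carries it onto another, and it is a linear isomorphism
between two coordinate subspaces. The first reading gives the Renner monoid of
the $n\times n$ matrices and the second gives a reflection monoid. They agree
because both record the same partial permutation of $n$ objects.

Everitt and Fountain \cite[\S4.2]{EF07} determined how much of this survives
for an arbitrary connected reductive monoid $\M$ with zero. The Weyl group acts
on a cone $\sigma$ of characters, and the spans of the faces of $\sigma$ give
rise to a reflection monoid. Their main structural theorem is that this monoid
maps onto the Renner monoid of $\M$, and that the map is injective if and only
if $\sigma$ is simplicial. The journal version
\cite[Theorem 7, arXiv numbering]{EF10} adds that the Renner monoid consists of
the restrictions of Weyl group elements to faces.

The proof in \cite{EF07} starts from Putcha's realization of the Renner monoid
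inside a Munn semigroup \cite[Chapters 10--11]{Putcha}. The map is defined on
expressions that are far from unique, so it has to be shown well defined, and
then multiplicative. The necessity of simpliciality is deduced from the claim
that a non-simplicial cone has two facets meeting only at the origin. That
claim is false, as we will see in \S\ref{examples}.

Our proof keeps to the rook matrix argument, with the weights of a faithful
representation as the $n$ objects. Both monoids act on the weights by partial
permutations, and the map is just restriction to this set. A restriction is
automatically well defined and multiplicative. If it is injective, then every
line cut out by facet hyperplanes contains a weight, and this puts a basis in
$\sigma$ that visibly generates it. We need no theory of inverse semigroups,
and of the Renner monoid only its definition.

Describing the Renner monoid by partial maps is not new. Besides
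\cite{Putcha,EF10}, Li, Li and Cao \cite{LLC} let it act on the vertices of a
polytope, and Mayeux \cite[Theorem 6.1]{Mayeux} describes it by the graphs of
Weyl group elements restricted to faces. The Proposition below is a variant of
these descriptions. We prove it, by a standard root string argument, so that no
part of the theorem is left to a citation. The argument that simpliciality is
sufficient is essentially that of \cite{EF07}. What we contribute is the
comparison of the two monoids on the weights, and the dual basis argument for
necessity.

The textbook facts we use are stated in \S\ref{prelim}, the whole proof is in
\S\ref{main}, and \S\ref{examples} has two examples.

\section{Preliminaries from cones and algebraic groups}\label{prelim}

Groups and monoids act on the right. We write $\II_S$ for the monoid of
bijections between subsets of a set $S$, composed as partial maps, and $g_X$ for
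the restriction of a map $g$ to $X$.

\subsection{Cones}

Let $\sigma$ be the cone of non-negative combinations of a finite spanning set
of a real space $V$. A \emph{face} is a set $\tau=\sigma\cap\ker u$, where
$u\in V^*$ is non-negative on $\sigma$. Write $\spn\tau$ for its linear span.
Applying $u$ shows at once that
\begin{description}
\item[(C1)] $\spn\tau\cap\sigma=\tau$; the face $\tau$ is generated by those
generators of $\sigma$ that it contains; and if $v,v'\in\sigma$ have
$v+v'\in\tau$, then $v\in\tau$.
\end{description}
The face is a \emph{facet} when $\spn\tau$ is a hyperplane. In that case
$\spn\tau=\ker u$, and we call $u$ a \emph{facet functional}. By
\cite[\S1.2]{Fulton},
\begin{description}
\item[(C2)] $\sigma$ is the set of vectors on which every facet functional is
non-negative.
\end{description}
The cone is \emph{simplicial} if it can be generated by linearly independent
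vectors, which then form a basis of $V$.

\subsection{Weights}

Let $\M$ be a connected reductive monoid with zero over an algebraically closed
field $\F$, that is, an irreducible affine algebraic monoid with zero whose unit
group $\G$ is reductive. Fix a maximal torus $T\subset\G$, with normalizer $N$
and character group $\mathfrak X(T)$. The Weyl group $W=N/T$ acts as a finite
reflection group on $V=\mathfrak X(T)\otimes\R$, by
$(\chi g)(t)=\chi(ntn^{-1})$ for $g=nT$.

Like any affine algebraic monoid, $\M$ is a closed submonoid of
$\mathrm{End}(U)$ for some finite dimensional space $U$
\cite[Chapter 3]{Putcha}. Decompose $U=\bigoplus_{\chi\in\Om}U_\chi$ into its
non-zero weight spaces for $T$. The finite set $\Om$ spans $V$, as $T$ acts
faithfully. For $g=nT\in W$ we have $U_\chi n=U_{\chi g}$, so $W$ permutes
$\Om$.

From now on $\sigma$ is the cone generated by $\Om$; this is the cone of
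\cite{EF07}. For a face $\tau$, let $e_\tau\in\mathrm{End}(U)$ be the identity
on the $U_\chi$ with $\chi\in\tau$, and zero on the others. We use the usual
description of the Zariski closure of a torus (see \cite[Chapters 6 and
8]{Putcha} or \cite[\S5]{Solomon}):
\begin{description}
\item[(T)] $\overline T=\bigcup_\tau e_\tau T$, the union over the faces of
$\sigma$. Since $\M$ has a zero, $\sigma$ contains no line.
\end{description}
Thus $\tau\mapsto e_\tau$ is the standard bijection from faces to idempotents of
$\overline T$. We also use two facts about the reflections $s_\alpha\in W$ in
the roots $\alpha$ of $\G$.
\begin{description}
\item[(R1)] An element of $W$ fixing a subset of $V$ pointwise is a product of
reflections $s_\alpha$, each fixing that subset pointwise
\cite[\S\S1.12, 1.14]{Hum90}.
\item[(R2)] The reflection $s_\alpha$ has a representative $n_\alpha\in N$ in
the group generated by the root subgroups of $\alpha$ and $-\alpha$
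\cite[\S8.1]{Springer}. If $x$ lies in either root subgroup and $v\in U_\chi$,
then $vx-v\in\sum_{k\neq0}U_{\chi+k\alpha}$ \cite[\S27.2]{Hum75}.
\end{description}

\section{Renner monoids and reflection monoids}\label{main}

The \emph{Renner monoid} is $R_\M=\overline N/T$, with product
$xT\cdot yT=xyT$. As $N$ is a finite union of cosets of $T$, (T) gives
$\overline N=\overline TN=\bigcup_\tau e_\tau N$. Writing $e_\tau$ also for its
image in $R_\M$, every element of $R_\M$ is therefore of the form $e_\tau g$
with $g\in W$.

An element $x\in\overline N$ carries some of the weight spaces onto distinct
weight spaces and kills the rest. It thus induces a partial permutation of
$\Om$, which depends only on $xT$. This action is a homomorphism
$$
\pi:R_\M\longrightarrow\II_\Om,\qquad \pi(e_\tau g)=g_{\tau\cap\Om}.
$$

\begin{proposition}
The homomorphism $\pi$ is injective.
\end{proposition}

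\begin{proof}
If $\pi(e_\tau g)=\pi(e_\mu h)$ then $\tau\cap\Om=\mu\cap\Om$, so
$e_\tau=e_\mu$, and $gh^{-1}$ fixes $\tau\cap\Om$ pointwise. By (R1) it is
enough to show that $e_\tau s_\alpha=e_\tau$ whenever $s_\alpha$ fixes
$\tau\cap\Om$ pointwise.

Let $\chi\in\tau\cap\Om$ and suppose that $\chi+k\alpha\in\Om$. Its mirror image
$\chi-k\alpha$ is also in $\Om$, and the two sum to $2\chi\in\tau$. By (C1),
$\chi+k\alpha$ lies in $\tau\cap\Om$, so it is its own mirror image and $k=0$.
By (R2), both root subgroups, and hence $n_\alpha$, act trivially on $U_\chi$.
These $U_\chi$ span the image of $e_\tau$, so $e_\tau n_\alpha=e_\tau$.
\end{proof}

Now let $\BB$ be the set of all intersections of the subspaces $\spn\tau$, for
$\tau$ a face of $\sigma$. It contains $V$ and is stable under $W$. The
\emph{reflection monoid associated to} $\M$ is
$$
M(W,\BB)=\{g_X\mid g\in W,\ X\in\BB\}\subset\II_V .
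$$

\begin{theorem}[Everitt--Fountain]
Let $\M$ be a connected reductive monoid with zero. The rule
$$
f(g_X)=e_{\tau_1}\cdots e_{\tau_r}\,g
\qquad\text{for }X=\spn{\tau_1}\cap\cdots\cap\spn{\tau_r}
$$
defines a surjective homomorphism $f:M(W,\BB)\to R_\M$. It is injective if and
only if $\sigma$ is simplicial.
\end{theorem}

\begin{proof}
Use the Proposition to regard $R_\M$ as a submonoid of $\II_\Om$. Then
$e_{\tau_1}\cdots e_{\tau_r}g$ is the restriction of $g$ to
$\tau_1\cap\cdots\cap\tau_r\cap\Om$, and this set is $X\cap\Om$ by (C1). So the
rule reads
$$
f(g_X)=g_{X\cap\Om}.
$$
This is restriction of partial maps to the $W$-stable set $\Om$, hence a well
defined homomorphism. It is onto because $e_\tau g=f(g_{\spn\tau})$.

Suppose that $\sigma$ is generated by a basis. The spans of its faces are then
precisely the coordinate subspaces, and these are closed under intersection.
Each $X\in\BB$ is thus the span of a face, and so is spanned by $X\cap\Om$, by
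(C1). By linearity $g_{X\cap\Om}$ determines $g_X$, and $f$ is injective.

Suppose conversely that $f$ is injective. As $\sigma$ contains no line, (C2)
shows that no non-zero vector is killed by all the facet functionals. We may
therefore choose among them a basis $u_1,\ldots,u_d$ of $V^*$. Let
$v_1,\ldots,v_d$ be the dual basis of $V$. The subspaces
$$
\R v_i=\bigcap_{j\neq i}\ker u_j
\qquad\text{and}\qquad
\{0\}=\bigcap_j\ker u_j
$$
belong to $\BB$. Since $f$ distinguishes their identity maps, $\Om$ contains a
non-zero multiple $cv_i$. Here $c=u_i(cv_i)>0$, so $v_i\in\sigma$. On the other
hand, every $v\in\sigma$ equals $\sum u_i(v)v_i$, with all $u_i(v)\geq0$. Thus
the basis $v_1,\ldots,v_d$ generates $\sigma$.
\end{proof}

The extra assertion of \cite{EF10} follows in the same way. The restrictions
$g_\tau$ of elements of $W$ to faces form a monoid, and restriction to $\Om$
maps it homomorphically onto $\pi(R_\M)\cong R_\M$. This map is injective
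because $\tau\cap\Om$ generates $\tau$.

\section{Examples}\label{examples}

\subsection{The rook monoid}

Let $\M$ be the monoid of all $n\times n$ matrices, with $U=\F^n$ and $T$ the
invertible diagonal matrices. The weights are the $n$ diagonal coordinates.
They form a basis of $V$, on which $W$ acts as the full symmetric group. The
cone is simplicial, and the action on $\Om$ identifies both $M(W,\BB)$ and
$R_\M$ with the whole of $\II_\Om$. These are the two readings of a rook matrix
with which we began.

\subsection{A square pyramid}

Let $\M=\{\mathrm{diag}(a_1,\ldots,a_5)\mid a_1a_2=a_3a_4\}$, an irreducible
monoid with zero whose units form a $4$-dimensional torus. The weights
$\chi_1,\ldots,\chi_5$ satisfy the single relation
$\chi_1+\chi_2=\chi_3+\chi_4$, so $\sigma$ is the cone on a square pyramid with
apex $\chi_5$. Its five facets are generated by
$$
\{\chi_1,\chi_2,\chi_3,\chi_4\}
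\qquad\text{and}\qquad
\{\chi_i,\chi_j,\chi_5\}\quad(i=1,2;\ j=3,4).
$$
The cone is not simplicial, yet any two facets share a generator. So the pair of
facets called for in the proof in \cite{EF07} does not exist here.

Three facets do detect the failure of injectivity. The spans of the base, of
$\{\chi_1,\chi_3,\chi_5\}$ and of $\{\chi_2,\chi_4,\chi_5\}$ meet in the line
through $\chi_1-\chi_3=\chi_4-\chi_2$. This line contains no weight, so its
identity map and that of $\{0\}$ have the same image under $f$.

\end{document}
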